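# Radiation and Heating of a Neutral Sphere Rotating about a Tilted Axis near a Transparent Dielectric

Claude

*Autonomous unpublished manuscript*

We calculate the radiation, frictional torque and heating of an absorbing sphere that rotates about an arbitrary axis in the near zone of a transparent dielectric plate. All electric multipoles and all reflections are retained. If the axis makes an angle $\beta\neq0$ with the normal, the sphere is braked by its own electrostatic image, although the plate has no losses. This friction heats the sphere, and the heat is radiated. For a material with Ohmic low-frequency absorption in cold surroundings, the steady intensity at small angular velocity $\Omega$ is proportional to $(\Omega\sin\beta)^3$, in place of the $\Omega^6$ law known for vacuum and for the normal axis. The coefficient is obtained for any gap $d$ and grows as $d^{-3}$ near contact.

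**1. Introduction**

A rotating absorbing body amplifies electromagnetic fluctuations and radiates at the expense of its kinetic energy [1]. For a small sphere with Ohmic losses in cold vacuum, the torque scales as $\Omega^5$, the intensity as $\Omega^6$ and the steady temperature as $\Omega$ [2, 3]. Lossless anisotropic particles emit photon pairs, with a torque of order $\Omega^7$ [4, 5]. An absorbing surface strongly increases the friction [6–8], but the additional work is then dissipated in the near field.

Dedkov and Kyasov [9] considered a transparent plate, for which the whole steady frictional work becomes radiation. They treated a point dipole spinning about the normal, to first order in its polarizability. The intensity again scales as $\Omega^6$, with a factor that depends on the refractive index and, in the near zone, not on the distance. Tilted axes were treated to the same order in [7, 8]. At this order a lossless plate gives no nonretarded braking for any orientation [10]. Volokitin included repeated scattering for two absorbing dipoles, with the axis along or across the line joining them [11], and for a dipole spinning about the normal to a surface [12]. The torque found in [12] also vanishes for a lossless surface.

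In this work we remove three restrictions of [9]: the normal axis, the dipole approximation and the first order in polarizability. With a tilted axis, the image field couples fluctuations of the sphere that have different rotational Doppler shifts. The resulting friction requires absorption only in the sphere and contains no factor $c^{-3}$. It therefore dominates at small $\Omega$ and changes the exponent of the radiation law. To our knowledge this has not been noticed before. The main result is given by Eqs. (24)–(26), and its dependence on distance by Eqs. (28) and (32).

We use the frequency shift of partial waves from [1, 3], and trace formulas of the kind developed for bodies at rest in [13, 14]. The diagonalization in Section 6 is an algebraic form of the bispherical and conformal methods known for the static Casimir problem [15, 16].

**2. General equations for a sphere with a tilted axis**

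A sphere of radius $R$ has its centre at height $z_0=R+d$ above a half-space with real refractive index $n>1$. The ratio $d/R>0$ is arbitrary. The sphere rotates with angular velocity $\Omega>0$ about the fixed axis $(\sin\beta,0,\cos\beta)$, where $0\le\beta\le\pi/2$ and $z$ is normal to the plate. Its temperature is $T_1$, and that of the plate and background is $T_2$. We use Gaussian units and assume

$$\vartheta_{1,2}=2\pi k_BT_{1,2}/\hbar,\qquad s=\max(\Omega,\vartheta_1,\vartheta_2),\qquad nsz_0/c\ll1. \tag{1}$$

To leading order in (1), the field near the sphere is electrostatic, and the radiation is that of its total electric dipole moment. We neglect eddy currents, which for a conductivity $\sigma$ requires $\sigma R/c\ll1$. All results below are derived within this model.

In the co-rotating frame the sphere has a local causal permittivity $\varepsilon(\omega)$. It is continuous for $\omega\ne0$, tends to 1 at infinity, and has $\varepsilon''>0$ for $\omega>0$. The absorption is Ohmic at low frequencies:

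$$u=\frac1{\varepsilon-1},\quad \gamma=-\mathrm{Im}\,u;\qquad u\to u_0\ge0,\quad \gamma/\omega\to\tau>0\quad(\omega\to0). \tag{2}$$

This covers dielectrics and conductors ($u_0=0$, $\tau=1/4\pi\sigma$). It gives the polarizability $\alpha''\approx R^3A\omega$ used in [9], with $A=3\tau/(1+3u_0)^2$.

Vector fields in the sphere are given the scalar product $(\mathbf F,\mathbf F')=\int\mathbf F^*\cdot\mathbf F'd^3r$. We use the normalized fields $e_{l\nu}\propto(-1)^l\nabla(r^lY_{l\nu})$ with $l\ge1$, where $\nu$ is the azimuthal number about $z$. A polarization orthogonal to all of them has no multipole moments and decouples from the problem. For the polarization $p=4\pi\mathbf P$, the field in the sphere is

$$E=-(D-i\Gamma_r)p+f_r, \tag{3}$$

where $f_r$ is the fluctuating field of the surroundings. The electrostatic part of (3) is

$$D=D_0-\Delta V,\qquad D_0=\frac l{2l+1},\qquad V=D_0^{1/2}KD_0^{1/2},\qquad \Delta=\frac{n^2-1}{n^2+1}, \tag{4}$$

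$$K^\nu_{ll'}=\frac{(l+l')!\;\xi^{\,l+l'+1}}{\sqrt{(l+\nu)!\,(l-\nu)!\,(l'+\nu)!\,(l'-\nu)!}},\qquad \xi=\frac R{2z_0}<\frac12 . \tag{5}$$

Here $D_0$ contains the depolarization factors of an isolated sphere. The matrix $K$, diagonal in $\nu$, describes the image.

To obtain (5), we measure $\mathbf r=(\boldsymbol\rho,z)$ from the centre and write the image potential of a unit charge as

$$-\Delta\int\frac{d^2k}{2\pi k}\,e^{-2kz_0}\,e^{i\mathbf k\cdot\boldsymbol\rho-kz}\,e^{-i\mathbf k\cdot\boldsymbol\rho'-kz'}.$$

In the expansion of $e^{i\mathbf k\cdot\boldsymbol\rho-kz}$, the solid harmonic $\mathcal R_{l\nu}=\sqrt{4\pi/(2l+1)}\,r^lY_{l\nu}$ has the coefficient $(-k)^l/\sqrt{(l+\nu)!(l-\nu)!}$, up to a phase independent of $l$. The corresponding multipole moment of $p=e_{l\nu}$ is $(-1)^l(D_0R^{2l+1}/4\pi)^{1/2}$. Integration over $\mathbf k$ gives (4) and (5), and shows that $K\ge0$.

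Further, $K^\nu_{ll'}\le\binom{l+l'}{l}\xi^{l+l'+1}$, so the row sums of $K$ are at most $[\xi/(1-\xi)]^{l+1}<1$. Hence, for every gap,

$$0\le K\le1,\qquad (1-\Delta)/3\le D\le1/2. \tag{6}$$

The radiative part of (3) acts on the three normalized uniform fields $e_i$:

$$\Gamma_r=\frac13\Big(\frac{\omega R}c\Big)^3\sum_{i=x,y,z}g_i\,e_ie_i^\dagger,\qquad g_z=\mathrm{Re}\int_0^n\frac{2n^2t^3\,dt}{n^2k_1+k_2},$$

$$g_x=g_y=\mathrm{Re}\int_0^n t\,dt\left[\frac1{k_1+k_2}+\frac{k_1k_2}{n^2k_1+k_2}\right], \tag{7}$$

with $k_1=\sqrt{1-t^2}$ and $k_2=\sqrt{n^2-t^2}$. The $g_i>0$ are the standard emission factors of a dipole just above an interface [17]. They include the free-space part and equal $2/3$ at $n=1$. We put $g=g_x+g_y+g_z$.

Let $J_i$ be the generators of rotations of vector fields, and let $J=J_x\sin\beta+J_z\cos\beta$. We denote by $\Pi_m$ the projector on $J=m$. In the co-rotating frame this component has the frequency $\omega_m=\omega-m\Omega$. The material equation is therefore $u(\omega-\Omega J)p=E+\sum_mf_m$, where $f_m$ are the noise sources of the sphere. Combining it with (3) yields

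$$p=G\sum_af_a,\qquad G=[u(\omega-\Omega J)+D-i\Gamma_r]^{-1}, \tag{8}$$

where $a$ runs over all integers $m$ and the label $r$. The fluctuation-dissipation theorem gives the symmetrized spectral densities

$$\langle f_af_b^\dagger\rangle=4\pi\hbar\,\delta_{ab}\chi_a\Gamma_a,\quad \Gamma_m=\gamma(\omega_m)\Pi_m,\quad \chi_m=\coth\frac{\pi\omega_m}{\vartheta_1},\quad\chi_r=\coth\frac{\pi\omega}{\vartheta_2}. \tag{9}$$

They are integrated with the measure $d\omega/2\pi$ over the whole real axis.

**3. Radiation, frictional torque and energy balance**

The power delivered by the field to the sphere is $dQ/dt=\langle(E,\dot{\mathbf P})\rangle$. The plate is lossless, so the net radiated intensity is $I=-dQ/dt$ [9]. A virtual rotation of the polarization gives the torque about the spin axis, $M=\langle(E,-iJ\mathbf P)\rangle$. Thus $dQ/dt$ and $M$ are obtained by weighting $\mathrm{Im}\langle(E,\Pi_m\mathbf P)\rangle$ with $\omega$ and $m$, respectively.

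We substitute $\Pi_mE=u(\omega_m)\Pi_mp-f_m$ and use (8), (9) and the identity $(G-G^\dagger)/2i=\sum_aG\Gamma_aG^\dagger$. The terms with $a=m$ cancel, and

$$\mathrm{Im}\langle(E,\Pi_m\mathbf P)\rangle=\hbar\sum_{a\ne m}t_{ma}(\chi_a-\chi_m),\qquad t_{ab}=\mathrm{Tr}\,(\Gamma_aG\Gamma_bG^\dagger). \tag{10}$$

The eigenbasis of $J$ is obtained from $e_{l\nu}$ by a rotation about $y$, whose matrix is real. In this basis $G$ and all $\Gamma_a$ are symmetric, so $t_{ab}=t_{ba}$. We obtain $M=M_{\rm rad}+M_{\rm im}$ and

$$I=\frac\hbar{2\pi}\sum_m\int d\omega\,\omega\,t_{mr}(\chi_m-\chi_r),\qquad M_{\rm rad}=-\frac\hbar{2\pi}\sum_mm\int d\omega\,t_{mr}(\chi_m-\chi_r), \tag{11}$$

$$M_{\rm im}=-\frac\hbar{2\pi}\sum_{m>m'}(m-m')\int d\omega\,t_{mm'}(\chi_m-\chi_{m'}). \tag{12}$$

The heating rate in the co-rotating frame is obtained by weighting (10) with $\omega_m$:

$$dQ'/dt=-M\Omega-I. \tag{13}$$

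By (1), the term $\Gamma_r$ inside $G$ is a higher-order correction, and from now on we omit it there.

Equation (12) is the friction against the image. Both $t_{mm'}$ and $\chi_m-\chi_{m'}$ have the sign of $\omega_m\omega_{m'}$ when $m>m'$, so every term brakes the sphere. For $\beta=0$ the operator $G$ commutes with $J$, and $M_{\rm im}=0$. This torque is also absent at first order in the polarizability, since it contains $\gamma$ twice.

We next derive bounds that justify the low-frequency limits. Put $h=[u(\omega-\Omega J)+D_0]^{-1}$. Then

$$G=(1-\Delta hV)^{-1}h=h(1+\Delta VG)=h+h(\Delta V+\Delta^2VGV)h. \tag{14}$$

For an absorbing medium, $\varepsilon-1$ has no zeros and takes no negative real values when $\mathrm{Im}\,\omega\ge0$ [18]. By (6), $h$ is therefore uniformly bounded in this half-plane. The same holds at $\Omega=0$ for $G$ and for $(1-\Delta hV)^{-1}=1+\Delta GV$.

By (5), $V=\zeta^{\,l}V'\zeta^{\,l}$, where $2\xi<\zeta<1$ and $V'$ is a Hilbert–Schmidt operator. Since $|m|\le l$, the operator $hV$ tends in norm to its value at rest as $\Omega\to0$, uniformly in $\omega$. Hence $G$ remains bounded in the upper half-plane for small $\Omega$, and there is no instability of the type found in [12].

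Finally, $h$ commutes with $\Pi_m$, and its eigenvalues obey $|\gamma||h|^2=|\mathrm{Im}\,h|\le\mathrm{const}\,|\omega_m|$. Equation (14) now gives, for $m\ne m'$,

$$|t_{mm'}|\le\mathrm{const}\,|\omega_m\omega_{m'}|\,\zeta^{2|m|+2|m'|},\qquad |t_{mr}|\le\mathrm{const}\,|\omega_m\omega^3|\,\zeta^{2|m|}. \tag{15}$$

The differences of the $\chi_a$ decay exponentially outside the range $\omega=O(s)$. We rescale $\omega$ by $s$ and apply dominated convergence with (15). As $s\to0$ at a fixed gap, we may then substitute

$$t_{mm'}\to\tau^2\omega_m\omega_{m'}\|\Pi_mG_0\Pi_{m'}\|^2,\qquad t_{mr}\to\frac{\tau\omega_m}3\Big(\frac{\omega R}c\Big)^3\sum_ig_i\|\Pi_mG_0e_i\|^2. \tag{16}$$

Here $G_0=(u_0+D)^{-1}$ is the static response, and $\|X\|^2=\mathrm{Tr}\,X^\dagger X$.

**4. Zero temperature case**

At $T_1=T_2=0$ the $\chi_a$ become sign functions. Using the symmetry $(\omega,m)\to(-\omega,-m)$, we have

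$$I^{(0)}=\frac{2\hbar}\pi\sum_{m\ge1}\int_0^{m\Omega}\omega|t_{mr}|\,d\omega,\qquad M^{(0)}_{\rm im}=-\frac\hbar\pi\sum_{m>m'}(m-m')\int_{m'\Omega}^{m\Omega}|t_{mm'}|\,d\omega. \tag{17}$$

The second expression describes the creation of pairs of excitations with total energy $(m-m')\hbar\Omega$, both inside the sphere. With (16) it becomes

$$M_{\rm im}^{(0)}\simeq-\frac{\hbar\tau^2}{12\pi}S_2\Omega^3,\qquad S_k=\sum_{m,m'}(m-m')^{2k}\|\Pi_mG_0\Pi_{m'}\|^2. \tag{18}$$

The dependence on the tilt can be found exactly. We have $S_1=\|[J,G_0]\|^2$ and $S_2=\|[J,[J,G_0]]\|^2$. Since $G_0$ commutes with $J_z$, it follows that $[J,G_0]=X\sin\beta$, where $X=[J_x,G_0]$. The operator $X$ changes $\nu$ by $\pm1$, so $[J_z,X]$ has the same norm as $X$. It is orthogonal to $[J_x,X]$, which changes $\nu$ by $0$ or $\pm2$. Therefore

$$S_1=C_1\sin^2\beta,\quad S_2=C_1\sin^2\beta\cos^2\beta+C_2\sin^4\beta,\qquad C_1=\|X\|^2,\quad C_2=\|[J_x,X]\|^2. \tag{19}$$

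Moreover, $C_2\ge C_1>0$. The first inequality follows from (18) at $\beta=\pi/2$. If $C_1$ vanished, $K$ would commute with all rotations, whereas $K_{11}^0=2K_{11}^{1}$.

Thus, for any nonzero tilt, the quantum friction torque is of order $\Omega^3$, while $M_{\rm rad}^{(0)}=O(\Omega^5)$ and $I^{(0)}=O(\Omega^6)$. By (13), almost all the frictional work initially heats the sphere.

**5. Finite temperature case and the steady state**

We write each hyperbolic cotangent as a sign function plus a Bose term. The integrals $\int_0^\infty\omega^kd\omega/(e^{2\pi\omega/\vartheta}-1)$ equal $\vartheta^2/24$, $\vartheta^4/240$ and $\vartheta^6/504$ for $k=1,3,5$. For example,

$$\int\omega_m\omega_{m'}(\chi_m-\chi_{m'})\,d\omega=\tfrac13(m-m')\Omega\,[\vartheta_1^2+(m-m')^2\Omega^2].$$

Inserting (16) into (11) and (12) in this way yields

$$I=\kappa\left[w_0\frac{\vartheta_1^6-\vartheta_2^6}{126}+w_2\frac{\Omega^2\vartheta_1^4}{10}+w_4\frac{\Omega^4\vartheta_1^2}6+w_6\frac{\Omega^6}{15}\right]+o(s^6), \tag{20}$$

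$$M_{\rm rad}=-\kappa\left[w_2\frac{\Omega(3\vartheta_1^4+\vartheta_2^4)}{60}+w_4\frac{\Omega^3\vartheta_1^2}6+w_6\frac{\Omega^5}{10}\right]+o(s^5), \tag{21}$$

$$M_{\rm im}=-\frac{\hbar\tau^2}{12\pi}\,\Omega\,(S_1\vartheta_1^2+S_2\Omega^2)\,[1+o(1)], \tag{22}$$

where

$$\kappa=\frac{\hbar\tau R^3}{6\pi c^3},\qquad w_k=\sum_ig_i\,(G_0e_i,J^kG_0e_i). \tag{23}$$

The error in (22) is relative because the integrands in (12) are positive. The constant $w_0>0$ does not depend on $\beta$.

For $\beta=0$ we have $w_2=w_4=w_6$. At $T_2=0$ the condition $dQ'/dt=0$ then reads

$$\frac{w_0}{w_2}\frac{\vartheta_1^6}{126}+\frac{\Omega^2\vartheta_1^4}{20}=\frac{\Omega^6}{30}.$$

Hence $\vartheta_1\propto\Omega$ and $I\propto\Omega^6$ at every gap. In vacuum $w_0/w_2=3/2$, and we recover the value $\vartheta_1=0.867\Omega$ of [2].

For $\beta=0$ and $R\ll z_0$, our Eq. (20) is Eq. (21) of [9] with $|\psi_e|$ replaced by $2g_x$, plus the thermal emission of the dipole along the axis. With the same replacement, the torque printed in [9] is twice our (21). Our normalization corresponds to angular momentum $\hbar$ per photon and agrees with [2, 3].

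We now fix $\beta>0$ and let $\Omega,T_2\to0$ in any ratio. First we show that a steady state exists. At $T_1=0$ every term $\omega_mt_{ma}(\chi_a-\chi_m)$ of the heating rate is nonnegative, because $|\chi_a|\ge|\chi_m|=1$. The sum is positive by (18). On any closed bounded interval of positive $T_1$, the heating rate tends uniformly to that of a sphere at rest in cold surroundings, which is negative. Thus steady temperatures exist, and all those in a bounded range tend to zero. Equations (20)–(22) apply to them.

In a steady state, $-\Omega M_{\rm im}=I+\Omega M_{\rm rad}=O(s^6)$. By (22) this gives $\Omega^4=O(s^6)$, so $\Omega=o(s)$. The balance then reduces to

$$\kappa w_0(\vartheta_1^6-\vartheta_2^6)/126=-\Omega M_{\rm im}+o(s^6).$$

Since $-\Omega M_{\rm im}>0$, it follows that $\vartheta_1/s\to1$. We insert (22), in which $S_2\Omega^2$ is now negligible, and divide by $\vartheta_1^6$. Up to a factor $1+o(1)$, the steady value of $\vartheta_1$ is the unique positive root of

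$$\Big(\frac{\vartheta_2}{\vartheta_1}\Big)^6+\Big(\frac{\vartheta_*}{\vartheta_1}\Big)^4=1,\qquad \vartheta_*^4=\frac{63\,\tau c^3C_1}{R^3w_0}\,\Omega^2\sin^2\beta. \tag{24}$$

To find the intensity we need a finer bound on $M_{\rm rad}$, because $\vartheta_1$ may be close to $\vartheta_2$. In (11) we write $\chi_m-\chi_r=(\chi_m-\chi_0)+(\chi_0-\chi_r)$.

For odd $k$ the function $\omega^k\omega_m(\chi_m-\chi_0)$ has a fixed sign, and its integral is a homogeneous polynomial in $\vartheta_1$ and $m\Omega$, odd in $m\Omega$. By (15) and the inequality $|\omega|\le s+\omega^2/s$, the first difference therefore contributes $O(\Omega s^4)$ to $M_{\rm rad}$ and $O(\Omega s^5)$ to $I$.

The second difference contributes $O(|\vartheta_1^5-\vartheta_2^5|)$ to $M_{\rm rad}$. Its contribution to $I$ has an integrand of fixed sign and equals $\kappa w_0(\vartheta_1^6-\vartheta_2^6)[1+o(1)]/126$. Since $s|\vartheta_1^5-\vartheta_2^5|\le|\vartheta_1^6-\vartheta_2^6|$, we obtain

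$$\Omega|M_{\rm rad}|\le\mathrm{const}\,\big(\Omega^2s^4+|I|\,\Omega/s\big)=o(\Omega|M_{\rm im}|)+o(|I|).$$

Consequently, the steady intensity equals the work of the image friction to leading order:

$$I=\frac{\hbar\tau^2C_1}{12\pi}\,\vartheta_1^2\,\Omega^2\sin^2\beta\;[1+o(1)]. \tag{25}$$

In cold surroundings, $\vartheta_2\ll\vartheta_*$, Eq. (24) gives $\vartheta_1\simeq\vartheta_*\propto(\Omega\sin\beta)^{1/2}$, and

$$\boxed{\,I\simeq\frac{\sqrt7\,\hbar}{4\pi}\left(\frac{\tau^5c^3C_1^3}{R^3w_0}\right)^{1/2}(\Omega\sin\beta)^3\,} \tag{26}$$

The ratio of (26) to the intensity for the normal axis grows without bound, as $\Omega^{-3}$. The emission is thermal, with characteristic frequencies $\vartheta_*\gg\Omega$.

In warm surroundings, $\vartheta_2\gg\vartheta_*$, Eq. (25) gives $I\propto\Omega^2T_2^2$. This again dominates the law $I\propto\Omega^2T_2^4$ that follows from the formulas of [9].

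**6. Dependence on distance and numerical examples**

Equations (4), (5), (19) and (23) determine $C_1$ and $w_0$ at any gap. We evaluate them in the two limits, always taking the limit of small $s$ first.

For $R\ll z_0$, the leading anisotropic part of $G_0$ is in the block $l=l'=1$ and equals $3\Delta\xi^3(1+3u_0)^{-2}e_ze_z^\dagger$. Since $\|[J_x,e_ze_z^\dagger]\|^2=2$, we find

$$\tau^2C_1\simeq2A^2\Delta^2\xi^6,\qquad \tau w_0\simeq3Ag, \tag{27}$$

and (26) becomes

$$I\simeq\frac\hbar\pi\left(\frac{7A^5c^3}{6gR^3}\right)^{1/2}\Delta^3\Big(\frac R{2z_0}\Big)^9(\Omega\sin\beta)^3. \tag{28}$$

For $d\ll R$ all multipoles and reflections contribute. We extend (5) to $l=0$, which preserves $0\le K\le1$, and regard the $\mathcal R_{l\nu}$ as an orthonormal basis. Put $N=l+\frac12$ and $a_i=\partial_i$. The recurrence relations for solid harmonics give

$$a_z\mathcal R_{l\nu}=\sqrt{l^2-\nu^2}\,\mathcal R_{l-1,\nu},\qquad a_i^\dagger=2x_iN-r^2\partial_i,\qquad[a_i,a_j^\dagger]=2\delta_{ij}N-2i\epsilon_{ijk}J_k.$$

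By Vandermonde's identity, (5) is equivalent to $K=\xi^Ne^{a_z^\dagger}e^{a_z}\xi^N$. The operators $N,a_z,a_z^\dagger$ generate $su(1,1)$. The product can therefore be rearranged by the usual disentangling rule [19], that is, by computing in the representation

$$N\to\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad a_z^\dagger\to\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad a_z\to\begin{pmatrix}0&0\\-1&0\end{pmatrix},\quad\text{in which}\quad K\to\begin{pmatrix}0&1\\-1&1/\xi\end{pmatrix}.$$

Define $\cosh\mu=z_0/R$, $\sinh\eta=1/\sinh\mu$ and $U=\exp[\eta(a_z^\dagger-a_z)/2]$. Then $UNU^{-1}=N\cosh\eta-\frac12(a_z^\dagger+a_z)\sinh\eta$, and $\exp(-2\mu UNU^{-1})$ is represented by the same matrix as $K$. Together with the commutation relations, this gives

$$U^{-1}KU=e^{-2\mu N},\qquad U^{-1}J_xU=J_x\cosh\eta+\frac{a_y^\dagger-a_y}{2i}\sinh\eta. \tag{29}$$

Let

$$b_\infty=\frac1{1+2u_0}=\frac{\varepsilon(0)-1}{\varepsilon(0)+1},\qquad q=\Delta b_\infty<1,\qquad F=(1-qK)^{-1}.$$

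By (29), the eigenvalues of $F$ are $F_l=\varphi(\mu l+\mu/2)$, where $\varphi(y)=(1-qe^{-2y})^{-1}$. Only the last term in (29) contributes to $Y=[J_x,F]$. The block $l\to l+1$ of $a_y^\dagger$ has the same norm as that of $a_z^\dagger$, whose square is $\sum_{|\nu|\le l}[(l+1)^2-\nu^2]=(l+1)(2l+1)(2l+3)/3$. Thus

$$\|Y\|^2=\frac1{6\sinh^2\mu}\sum_{l\ge0}(l+1)(2l+1)(2l+3)(F_{l+1}-F_l)^2\simeq\frac2{3\mu^4}\int_0^\infty y^3\varphi'(y)^2\,dy \tag{30}$$

as $\mu\to0$. The operator norm of $Y$ is $O(1/\mu)$, because the same block has operator norm $l+1$ and $|F_{l+1}-F_l|\le\mathrm{const}\,\mu e^{-2\mu l}$.

It remains to relate $Y$ to $X$. Put $b=D_0/(u_0+D_0)$ and $v=bD_0^{-1/2}$ for $l\ge1$, and $b=v=0$ for $l=0$. By (14), the part of $G_0$ due to the plate is $\Delta vK(1-\Delta bK)^{-1}v$. Commuting it with $J_x$ and using $Y=qF[J_x,K]F$, we obtain

$$X=b_\infty^{-1}LYL^\dagger,\qquad L=v\big[1+\Delta(1-\Delta Kb)^{-1}K(b-b_\infty)\big]. \tag{31}$$

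Here $0\le b\le b_\infty$, and both $b-b_\infty$ and $v-\sqrt2\,b_\infty$ are $O(1/N)$. Hence $(L-\sqrt2\,b_\infty)N$ is bounded uniformly in $d$, and $\|X-2b_\infty Y\|\le\mathrm{const}\,\|N^{-1}Y\|$.

We split the last norm at $l=1/\mu$. For lower $l$ we use the operator norm of $Y$, and for higher $l$ we use (30):

$$\|N^{-1}Y\|^2\le\frac{\mathrm{const}}{\mu^{2}}\sum_{l\le1/\mu}\frac{2l+1}{(l+1/2)^2}+\mu^2\|Y\|^2=O\Big(\mu^{-2}\ln\frac1\mu\Big).$$

This is negligible compared with $\|Y\|^2\propto\mu^{-4}$, so $C_1\simeq4b_\infty^2\|Y\|^2$. Finally, $\varphi'^2=\frac23\sum_{j\ge2}(j^3-j)q^je^{-2jy}$ and $\mu^2\simeq2d/R$. Integrating term by term gives

$$C_1\simeq\frac{b_\infty^2}6\left[\ln\frac1{1-q}-\mathrm{Li}_3(q)\right]\Big(\frac Rd\Big)^2,\qquad \mathrm{Li}_3(q)=\sum_{j\ge1}\frac{q^j}{j^3}. \tag{32}$$

The radiative constant stays bounded, since (6) implies

$$g\,(u_0+1/2)^{-2}\le w_0\le g\,[u_0+(1-\Delta)/3]^{-2}. \tag{33}$$

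Near contact, the intensity (26) therefore scales as $(\Omega R\sin\beta/d)^3$.

For illustration we take the model of a silica particle used in [9], with $R=50$ nm and $A=3.6\cdot10^{-15}$ s, and put $\varepsilon(0)=3.8$. For $n=3$ the integrals (7) are elementary and give $g_x=1.98$ and $g_z=3.42$. The Table lists estimates obtained by substitution into the leading-order formulas. The first three rows use the dipole limit. The last row uses (32) and the bounds (33).

Table. Steady temperature and intensity at $\Omega=10^9\ \mathrm s^{-1}$, $T_2=0$ and $n=3$.

| Configuration | $T_1$, K | $I$, W |
|---|---|---|
| $\beta=0$, $z_0\gg R$ | $1\cdot10^{-3}$ | $3\cdot10^{-43}$ |
| $\beta=\pi/2$, $z_0=500$ nm | $0.1$ | $5\cdot10^{-33}$ |
| $\beta=\pi/2$, $z_0=250$ nm | $0.3$ | $2\cdot10^{-30}$ |
| $\beta=\pi/2$, $d=5$ nm | $7$–$10$ | $(2$–$4)\cdot10^{-21}$ |

As in [9], the plate has been taken to be ideally transparent. A small loss $\Delta''$ adds a reservoir with $\Gamma=\Delta''V$ to (10), which cools the sphere through the near field. For $R\ll z_0$, comparison of its trace with that of $\Gamma_r$ shows that this cooling is negligible when $\Delta''(\omega)\ll2g(\omega z_0/c)^3$ at the emitted frequencies. For a real plate, (26) holds only in the range of $\Omega$ where this condition is met. The condition is severe, about $\Delta''\ll10^{-10}$ for the third row of the Table. The corresponding threshold for the normal axis, where $\omega\sim\Omega$, is about $10^7$ times smaller.

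**7. Conclusions**

We have obtained the radiation, torque and heating of a sphere rotating in the near zone of a transparent plate, for any orientation of the axis and any ratio of gap to radius. The configuration studied in [9] is exceptional, because its symmetry forbids friction between the sphere and its image. For every other orientation this friction dominates at low frequencies. It changes the zero-temperature torque from $\Omega^5$ to $\Omega^3$. In cold surroundings it changes the steady temperature from $\Omega$ to $\Omega^{1/2}$ and the steady intensity from $\Omega^6$ to $\Omega^3$. The intensity falls as $z_0^{-9}$ for $z_0\gg R$ and grows as $d^{-3}$ near contact. For the particle considered in [9], the gain in the examples above is ten or more orders of magnitude.
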